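\documentclass[11pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title{Sharp asymptotics for the volume of unit balls\\ of finite-dimensional Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic behavior of the volume of the unit ball $B^n_{p,q}$ of the Lorentz space $\ell^n_{p,q}$
for all $0<p<\infty$ and $0<q\le\infty$, up to a factor which converges to a positive constant.
So far, only the $n$-th root of the volume was known asymptotically in the range $1<q<p$, and only the order of this root
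for most other parameters. The formula takes a different shape for $q<p$, $q=p$, $p<q<\infty$ and $q=\infty$.
For weak Lebesgue spaces it contains a factor $\exp(-cn^{1/3})$, where $c$ is given by the first zero of the Airy function.
We also show that $\vol(B^n_{p,r})/\vol(B^n_{p,q})$ grows exponentially whenever $q<r$. The case $q=p$, $r=\infty$
settles a conjecture of Dole\v{z}alov\'a and Vyb\'iral.
\end{abstract}

\section{Introduction and main results}

The spaces of Lorentz \cite{Lor} and Hunt \cite{Hunt} refine the Lebesgue scale by a second parameter, and they appear
naturally in interpolation and approximation theory. We deal with their finite-dimensional version.
For $x\in\R^n$, let $x_1^*\ge\dots\ge x_n^*$ be the numbers $|x_1|,\dots,|x_n|$ in non-increasing order. For $0<p,q\le\infty$ put
$$
\|x\|_{p,q}=\bigl\|(k^{1/p-1/q}x_k^*)_{k=1}^n\bigr\|_q\qquad\text{and}\qquad B^n_{p,q}=\{x\in\R^n:\|x\|_{p,q}\le1\}.
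$$
For $q=p$ this is the unit ball $B_p^n$ of $\ell_p^n$, whose volume is given by Dirichlet's formula
\begin{equation}\label{eq:Dir}
\vol(B_p^n)=2^n\,\frac{\Gamma(1+1/p)^n}{\Gamma(1+n/p)}.
\end{equation}

Dole\v{z}alov\'a and Vyb\'iral \cite{DV} found a product formula for $q=1$ and an alternating recursion for $q=\infty$. They proved that
\begin{equation}\label{eq:DV}
\vol(B^n_{p,q})^{1/n}\approx n^{-1/p}\qquad\text{for}\ 0<p<\infty,\ 0<q\le\infty;
\end{equation}
for normed spaces see also Sch\"utt \cite{Sch}. They also showed that $R_{p,n}=\vol(B^n_{p,\infty})/\vol(B_p^n)$ grows exponentially
if $p\le2$, and they conjectured this for every $p<\infty$.
Kabluchko, Prochno and Sonnleitner \cite{KPS} computed the limit of $n^{1/p}\vol(B^n_{p,q})^{1/n}$ for $q=1\le p$, and they used
maximum entropy heuristics to predict the distribution of a typical coordinate for $1\le q\le p$.
Recently, Matzberger and Prochno \cite{MP} confirmed this prediction for $1<q<p<\infty$ by a large deviation principle.
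In that range they proved that $n^{1/p}\vol(B^n_{p,q})^{1/n}\to2e^{h^*}$, where $h^*$ is a constrained maximum of the entropy.
(The letters $p$ and $q$ are interchanged in \cite{KPS,MP}.) This determines the volume up to a factor $e^{o(n)}$.

Our main result covers the whole range of \eqref{eq:DV} and describes the volume itself. We use throughout the notation
$$
\alpha=\frac qp,\qquad \gamma=\frac1p-\frac1q,\qquad\text{so that}\quad q\gamma=\alpha-1\quad\text{if}\ q<\infty .
$$
We show in Theorems \ref{thm:weak} and \ref{thm:finite} that for all $0<p<\infty$ and $0<q\le\infty$
\begin{equation}\label{eq:main}
\vol(B^n_{p,q})\sim C_{p,q}\;n^{-\beta}\,e^{\Lambda(n)}\Bigl(\frac{2}{\kappa_{p,q}}\Bigr)^{n}\Bigl(\frac en\Bigr)^{n/p},\qquad n\to\infty,
\end{equation}
with $0<C_{p,q}<\infty$ and with $\beta$ and $\Lambda$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
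\toprule
range & $\beta$ & $\Lambda(n)$\\
\midrule
$q<p$, $p/q\notin\N$ & $\alpha$ & $\sum_{1\le j<p/q}b_jn^{1-j\alpha}$\\
$q\le p$, $p/q\in\N$ & $\alpha-\alpha\,|\alpha\zeta(1-\alpha)|^{p/q}$ & $\sum_{1\le j<p/q}b_jn^{1-j\alpha}$\\
$p<q<\infty$ & $\frac34+\frac\gamma2+\frac14\sqrt{1+4q\gamma(1+\gamma)}$ & $0$\\
$q=\infty$ & $-\frac13-\frac1{6p}$ & $-3\omega\bigl(\frac{p+1}{2p^2}\bigr)^{1/3}n^{1/3}$\\
\bottomrule
\end{tabular}
\end{center}
Here $\zeta$ is the Riemann zeta function and $-\omega=-2.338\dots$ is the largest zero of the Airy function $\Ai$.
For weak Lebesgue spaces we have
$$
\kappa_{p,\infty}=p\,(p+1)^{-1-1/p}.
$$
For $q<\infty$, the number $\kappa_{p,q}$ is the slope at the origin of the unique increasing solution of
\begin{equation}\label{eq:ODE}
(1-\gamma H)\,\xi H'=H(1+H-\xi^q)\ \ \text{on}\ (0,\infty),\qquad H(0+)=0,\qquad \lim_{\xi\to\infty}\frac{H(\xi)}{\xi^q}=\frac1\alpha .
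\end{equation}
The coefficients $b_j=b_j(p,q)$ are obtained from $H$ by quadratures, and $b_1>0$.

In particular, $n^{1/p}\vol(B^n_{p,q})^{1/n}$ always converges to $2e^{1/p}/\kappa_{p,q}$. We prove in Theorem \ref{thm:ratio} that this limit
is strictly increasing in $q$, and that
$$
R_{p,n}\sim C_p\,n^{\frac56+\frac1{6p}}\exp\Bigl(-3\omega\Bigl(\frac{p+1}{2p^2}\Bigr)^{1/3}n^{1/3}\Bigr)
\biggl(\frac{(1+1/p)^{1+1/p}}{\Gamma(1+1/p)}\biggr)^n .
$$
Hence the conjecture of \cite{DV} is true. We do not evaluate the constants $C_{p,q}$. For $p=\infty$, where \eqref{eq:DV} fails
if $q<\infty$, we determine only the $n$-th root of the volume, cf.\ Remark \ref{rem:inf}.

The proofs start from the iterated integrals used in \cite{DV}. In Section \ref{sec:rec} we show that an approximate solution of the
corresponding recursion, with summable relative errors, gives the volume up to a convergent factor.
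Such solutions are constructed in Section \ref{sec:asym}, by a contour integral if $q=\infty$ and by an expansion of WKB type if $q<\infty$.
Sub- and supersolutions of Airy type were used by Elvey Price, Fang and Wallner \cite{EFW} to obtain stretched exponentials in enumeration.
The Airy zero is also familiar from Brownian motion near a curved barrier \cite{FS,Gro}, and the analysis of coalescing saddle points is classical \cite{CFU}.

We write $a_n\sim b_n$ if $a_n/b_n\to1$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$, and the positive constants $c,C,\delta$,
may depend on $p$ and $q$ and may change from line to line.

\section{A recursive formula and a comparison principle}\label{sec:rec}

Let $0<p<\infty$. For $k\in\N$ we put
$$
\begin{array}{llll}
w_k(x)=\exp(-k^{\alpha-1}x^q/q),& a_k=\infty,& I_k=[0,\infty)&\quad\text{if}\ q<\infty,\\[2pt]
w_k(x)=1,& a_k=k^{-1/p},& I_k=[0,a_{k+1}]&\quad\text{if}\ q=\infty,
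\end{array}
$$
and
$$
T_kf(x)=\int_x^{a_k}w_k(y)f(y)\,dy,\qquad F_0=1,\qquad F_k=T_kF_{k-1}.
$$
The values of $T_kf$ on $I_k$ depend only on the values of $f$ on $I_{k-1}$, and $F_k$ is positive and continuous on $I_k$.

The number $F_n(0)$ is the integral of $\prod_kw_k(x_k)$ over all $x_1\ge\dots\ge x_n\ge0$ with $x_k\le a_k$.
For $q<\infty$, homogeneity gives $\int_{\R^n}\exp(-\|x\|_{p,q}^q/q)\,dx=q^{n/q}\Gamma(1+n/q)\vol(B^n_{p,q})$.
By symmetry, $\vol(B^n_{p,q})$ therefore equals $2^nn!F_n(0)$ if $q=\infty$, and $2^nn!F_n(0)/[q^{n/q}\Gamma(1+n/q)]$ otherwise. Stirling's formula yields
\begin{equation}\label{eq:volF}
\vol(B^n_{p,q})\sim 2^n\Bigl(\frac ne\Bigr)^{n(1-1/q)}F_n(0)\cdot
\begin{cases}\sqrt q,& q<\infty,\\ \sqrt{2\pi n},& q=\infty.\end{cases}
\end{equation}

\begin{lem}\label{lem:comp}
Let $f_k^\pm:I_k\to(0,\infty)$ be continuous and let $\varepsilon_k\ge0$ be summable. Assume that for all large $k$
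\begin{enumerate}
\item[(i)] $f_k^-\le f_k^+$ and $f_k^-(0)=f_k^+(0)$,
\item[(ii)] $f_k^-\le e^{\varepsilon_k}T_kf_{k-1}^-$ and $f_k^+\ge e^{-\varepsilon_k}T_kf_{k-1}^+$ on $I_k$,
\item[(iii)] if $q<\infty$, then $f_k^+/F_k$ has a finite positive limit at infinity.
\end{enumerate}
Then $F_n(0)\sim Cf_n^+(0)$ for some $0<C<\infty$.
\end{lem}

\begin{proof}
Put $\Pi_k\varphi=T_k(F_{k-1}\varphi)/F_k$. Thus $\Pi_k\varphi(x)$ is the mean of $\varphi$ over $(x,a_k)$ with respect to the measure
$w_kF_{k-1}\,dy$. Consequently, $\Pi_k$ preserves constants, inequalities, and the class of bounded non-decreasing functions.

Let $\bar I_K$ be the closure of $I_K$ in $[0,\infty]$. For $n>K$, the formula $\mu_{K,n}(\varphi)=(\Pi_n\cdots\Pi_{K+1}\varphi)(0)$
defines a positive functional of norm one on $C(\bar I_K)$. If $\varphi$ is non-decreasing, then so is $\Pi_n\cdots\Pi_{K+1}\varphi$, and every mean of this
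function is at least its value at zero. Hence $\mu_{K,n+1}(\varphi)\ge\mu_{K,n}(\varphi)$. Non-decreasing functions span a dense subspace
of $C(\bar I_K)$, and so $\mu_{K,n}(\varphi)$ converges as $n\to\infty$ for every $\varphi\in C(\bar I_K)$.

Put $\varphi_k^\pm=f_k^\pm/F_k$ and $e_K=\sum_{k>K}\varepsilon_k$. For large $K$, iteration of (ii) and then (i) give
$$
e^{-e_K}\mu_{K,n}(\varphi_K^+)\le\varphi_n^+(0)=\varphi_n^-(0)\le e^{e_K}\mu_{K,n}(\varphi_K^+).
$$
By (iii), $\varphi_K^+$ is continuous and strictly positive on the compact set $\bar I_K$. Therefore $\mu_{K,n}(\varphi_K^+)$ has a limit in $(0,\infty)$.
It follows that the upper and the lower limit of $\varphi_n^+(0)$ lie in $(0,\infty)$ and that their ratio is at most $e^{2e_K}$. Now let $K\to\infty$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

\subsection{Weak Lebesgue spaces}

\begin{thm}\label{thm:weak}
For every $0<p<\infty$ there is $0<C_{p,\infty}<\infty$ such that
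$$
\vol(B^n_{p,\infty})\sim C_{p,\infty}\,n^{\frac13+\frac1{6p}}\exp\Bigl(-3\omega\Bigl(\frac{p+1}{2p^2}\Bigr)^{1/3}n^{1/3}\Bigr)
\Bigl(\frac{2(p+1)^{1+1/p}}{p}\Bigr)^n\Bigl(\frac en\Bigr)^{n/p}.
$$
\end{thm}

Here the recursion reads $F_k'=-F_{k-1}$, $F_k(a_k)=0$. The first equation is solved by $z^{-k}e^{-xz}$ for every $z\ne0$,
and we superpose these solutions so that the second one nearly holds. Let
$$
\rho=\frac p{p+1},\qquad Z_k=pk^{1/\rho},\qquad A=-\frac{3\omega}{(2\rho^2)^{1/3}},\qquad b=\frac{1+\rho}{6\rho}=\frac13+\frac1{6p}.
$$
Note that $p(1-\rho)=\rho$ and $a_kZ_k=pk$. Using principal branches, we define
$$
g(z)=\frac p{\rho^2}\Bigl(\frac zp\Bigr)^{\rho}+A\Bigl(\frac zp\Bigr)^{\rho/3}+b\rho\log\frac zp,\qquad
J_k(x)=\frac1{2\pi i}\int e^{g(z)-xz}\frac{dz}{z^{k+1}},
$$
where the path is $z=Z_ke^{i\theta}$, $-\pi<\theta<\pi$. The function $J_k$ is real on $\R$. The substitution $x=a_k\xi$, $z=Z_ke^s$ gives
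\begin{equation}\label{eq:JK}
J_k(x)=k^bZ_k^{-k}K_0,\qquad -J_k'(x)=k^bZ_k^{1-k}K_1,\qquad K_j=\frac1{2\pi i}\int_{-i\pi}^{i\pi}e^{\Theta(s)+js}ds,
\end{equation}
where
$$
\Theta(s)=k\psi(s)+Ak^{1/3}e^{\rho s/3}+b\rho s,\qquad \psi(s)=\psi_\xi(s)=\frac p{\rho^2}e^{\rho s}-p\xi e^s-s.
$$
Let $0\le\xi\le1$. Then $\psi''(s)=pe^{\rho s}(1-\xi e^{(1-\rho)s})>0$ for $s<0$, $\psi'(-\infty)=-1$ and $\psi'(0)=p(1-\xi)\ge0$.
Hence $\psi'$ has exactly one zero $s_\xi\le0$. It depends continuously on $\xi$, and $s_0\le s_\xi\le s_1=0$, where $e^{\rho s_0}=1-\rho$.

\begin{lem}\label{lem:psi}
\begin{enumerate}
\item[(i)] If $\xi\ge0$, $s\in\R$, $\psi''(s)\ge0$ and $0<|\theta|\le\pi$, then
$$\re\psi(s+i\theta)<\psi(s)-\frac2{\pi^2}\psi''(s)\theta^2.$$
\item[(ii)] $\psi''(s_\xi)\gtrsim\sqrt{1-\xi}$ for $0\le\xi\le1$.
\item[(iii)] $\re\psi(s\pm i\pi)\le\psi(s_\xi)-c$ for $0\le\xi\le1$ and $s_\xi\le s\le0$.
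\end{enumerate}
\end{lem}

\begin{proof}
We have
$$
\re\psi(s+i\theta)-\psi(s)=-\frac{p}{\rho^2}e^{\rho s}(1-\cos\rho\theta)+p\xi e^s(1-\cos\theta).
$$
So (i) follows from $\rho^{-2}(1-\cos\rho\theta)>1-\cos\theta\ge2\theta^2/\pi^2$.
On $[s_0,0]$ we have $\psi''(s)\approx1-\xi+|s|$. Therefore $p(1-\xi)=\int_{s_\xi}^0\psi''\lesssim\psi''(s_\xi)^2$, which is (ii).

By compactness, it suffices for (iii) to show that $\re\psi(s+i\pi)<\psi(s_\xi)$. The function
$\re\psi(s+i\pi)=p\rho^{-2}e^{\rho s}\cos\rho\pi+p\xi e^s-s$ is convex in $s$ if $\cos\rho\pi\ge0$, and convex in $e^s$ otherwise.
Thus only $s=s_\xi$ and $s=0$ need to be checked, and the first case is covered by (i).
Next, $\re\psi_\xi(i\pi)$ is affine in $\xi$, while $\psi_\xi(s_\xi)=\min_{s\le0}\psi_\xi(s)$ is concave in $\xi$.
This leaves $\xi=1$, again covered by (i), and $\xi=0$. There $\psi_0(s_0)=(1-\log(1-\rho))/\rho$, and the claim follows from
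$$
\cos\rho\pi\le1-2\rho^2<(1-\rho)(1+\rho)\le(1-\rho)(1-\log(1-\rho)).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:J}
The following holds for all large $k$.
\begin{enumerate}
\item[(i)] $J_k\bigl(a_k(1-k^{-7/6})\bigr)>0>J_k\bigl(a_k(1+k^{-7/6})\bigr)$.
\item[(ii)] Uniformly for $0\le x\le a_k(1-\frac1{2pk})$,
$$
J_k(x)>0,\qquad |J_k'(x)|\lesssim Z_kJ_k(x),\qquad -J_{k+1}'(x)=(1+O(e^{-ck}))J_k(x).
$$
\item[(iii)] $J_k(0)\sim Ck^{b-1/2}Z_k^{-k}\,(e(p+1))^{k/\rho}\exp\bigl(A(p+1)^{-1/3}k^{1/3}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
We put $h=(2/(\rho k))^{1/3}$ and $\eta=pkh(1-\xi)$, so that $Ak^{1/3}=-3\omega/(\rho h)$ and $|1-\xi|\approx h^2|\eta|$.
For real $s\le0$ and $|\theta|\le\pi$ with $\psi''(s)\ge0$, Lemma \ref{lem:psi}(i) implies
\begin{equation}\label{eq:gauss}
\re\Theta(s+i\theta)-\Theta(s)\le-\Bigl(\frac2{\pi^2}k\psi''(s)-Ck^{1/3}\Bigr)\theta^2.
\end{equation}

\emph{Step 1 (large $\eta$).} We move the path in \eqref{eq:JK} to $\re s=s_\xi$. By Lemma \ref{lem:psi}(iii), the two horizontal
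segments contribute $O(e^{\Theta(s_\xi)-ck})$. Let $v=\psi''(s_\xi)$. By Lemma \ref{lem:psi}(ii), $kv\gtrsim h^{-2}\eta^{1/2}$.
For $\theta=t/\sqrt{kv}$ and $\eta\ge1$, Taylor's formula gives
$$
\Theta(s_\xi+i\theta)-\Theta(s_\xi)=-\frac{t^2}2+O(k|\theta|^3+k^{1/3}|\theta|)=-\frac{t^2}2+O\bigl(\eta^{-1/4}(|t|+|t|^3)\bigr).
$$
By \eqref{eq:gauss}, the real part of this expression is at most $-t^2/10$ for large $k$. Dominated convergence shows that
\begin{equation}\label{eq:saddle}
K_j=\frac{e^{\Theta(s_\xi)+js_\xi}}{\sqrt{2\pi kv}}\,(1+o(1))\qquad\text{as}\ \eta\to\infty,
\end{equation}
uniformly in $k$ and $\xi\in[0,1]$. For $\xi=0$ this is (iii). We fix $\eta_0\ge1$ such that the error $o(1)$ in \eqref{eq:saddle} is
at most $1/2$ in modulus for $\eta\ge\eta_0$.

\emph{Step 2 ($|\eta|\le\eta_0$).} Now we move the path to $s=h\tau$, where $\tau=-1+it$ and $|t|\le\pi/h$. Since $\re\psi_1(\pm i\pi)<\psi_1(0)$,
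the horizontal segments contribute $O(e^{\Theta(0)-ck})$. At $s=0$, the first four derivatives of $\psi_1$ are $0$, $0$, $-\rho$ and $-\rho(1+\rho)$. Therefore
$$
\Theta(h\tau)-\Theta(0)=(\eta-\omega)\tau-\frac{\tau^3}3+hQ(\tau)+O(h^2|\tau|^5),
$$
where
$$
Q(\tau)=b\rho\tau+\Bigl(\frac\eta2-\frac{\omega\rho}6\Bigr)\tau^2-\frac{1+\rho}{12}\tau^4.
$$
As $\psi''(-h)=\rho h+O(h^2)$, \eqref{eq:gauss} gives $\re\Theta(h\tau)-\Theta(0)\le C-ct^2$. We may thus discard $|t|>h^{-1/5}$
and expand the exponential on the rest of the path. Using
$\Ai^{(j)}(y)=\frac1{2\pi i}\int_{-1+i\R}\tau^je^{y\tau-\tau^3/3}d\tau$, we get
$$
K_0=he^{\Theta(0)}\bigl(\Ai(\eta-\omega)+h\Psi(\eta)+O(h^2)\bigr),\qquad K_1=he^{\Theta(0)}\bigl(\Ai(\eta-\omega)+O(h)\bigr),
$$
where $\Psi(\eta)$ is the value of $Q(d/dy)\Ai$ at $y=\eta-\omega$. From $\Ai''=y\Ai$ and $\Ai^{(4)}=2\Ai'+y^2\Ai$ we obtain
$$
\Psi(0)=\Bigl(b\rho-\frac{1+\rho}6\Bigr)\Ai'(-\omega)=0 .
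$$
This is the reason for the choice of $b$. Hence
\begin{equation}\label{eq:airy}
K_0=he^{\Theta(0)}\bigl(\Ai(\eta-\omega)+O(h|\eta|+h^2)\bigr).
\end{equation}
If $\xi=1\mp k^{-7/6}$, then $\pm\eta\approx k^{-1/2}$, which is much larger than $h^2$. Since $\Ai'(-\omega)>0$, this proves (i).

\emph{Step 3 (proof of (ii)).} The range of $x$ in (ii) corresponds to $\xi\ge0$ and $\eta\ge h/2$.
We have $\Ai(\eta-\omega)\approx\eta$ on $[0,\eta_0]$ and $\psi(0)\ge\psi(s_\xi)$. So Steps 1 and 2 show that in the whole range
\begin{equation}\label{eq:lower}
K_0\ge\exp\bigl(k\psi(s_\xi)-Ck^{1/3}\bigr)\qquad\text{and}\qquad|K_1|\lesssim K_0.
\end{equation}
This gives the first two claims. The integrals for $-J_{k+1}'(x)$ and $J_k(x)$ have the same integrand. By Cauchy's theorem,
they differ by the contribution of the segments $s=u\pm i\pi$ with $0\le u\le\log(Z_{k+1}/Z_k)=O(1/k)$.
By Lemma \ref{lem:psi}(iii) and \eqref{eq:lower}, this contribution is $O(e^{-ck})J_k(x)$.
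\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $\lambda_k^\pm=1\mp k^{-7/6}$ and $f_k^\pm(x)=J_k(\lambda_k^\pm x)$. If $k$ is large and $0\le y\le a_k$, then the points
$\lambda_k^\pm y$ and $\lambda_{k-1}^\pm y$ lie in the range of Lemma \ref{lem:J}(ii) with $k-1$ in place of $k$.
Thus $f_{k-1}^\pm>0$ on $I_{k-1}$, the function $J_k$ decreases on $[0,\lambda_k^-a_k]$, and
$$
\bigl|\log J_{k-1}(\lambda_k^\pm y)-\log J_{k-1}(\lambda_{k-1}^\pm y)\bigr|\lesssim Z_ka_k|\lambda_k^\pm-\lambda_{k-1}^\pm|\lesssim k^{-7/6}.
$$
Consequently,
$$
-(f_k^\pm)'(y)=e^{O(k^{-7/6})}f_{k-1}^\pm(y)\qquad\text{for}\ 0\le y\le a_k.
$$
We integrate this over $[x,a_k]$ and use $f_k^+(a_k)>0>f_k^-(a_k)$ from Lemma \ref{lem:J}(i). This gives condition (ii) of Lemma \ref{lem:comp}
with $\varepsilon_k=Ck^{-7/6}$. Condition (i) holds because $J_k$ decreases. Hence $F_n(0)\sim CJ_n(0)$, and the theorem follows from
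Lemma \ref{lem:J}(iii) and \eqref{eq:volF}.
\end{proof}

\subsection{Lorentz spaces with $q<\infty$}

We write $D=\xi\,\frac d{d\xi}$ and $Y=\xi^q$. If $\gamma>0$, we denote by $\sigma$ the positive root of $\sigma(1+\sigma)=q\gamma(1+\gamma)$.
The third line of the table then reads $\beta=1+(\gamma+\sigma)/2$.

Let $\A$ be the algebra of smooth functions $U$ on $(0,\infty)$ for which there is $\delta>0$ with
$|D^jU(\xi)|\le C_j\min(\xi,1/\xi)^\delta$ for every $j\ge1$. Such functions have finite limits $U(0)$ and $U(\infty)$.
If the bounds hold only for $\xi\le1$, or only for $\xi\ge1$, we say that $U$ is of class $\A$ near zero, or near infinity.

\begin{lem}\label{lem:H}
Let $0<p,q<\infty$. Problem \eqref{eq:ODE} has exactly one smooth, positive and increasing solution $H$, and
$\kappa_{p,q}:=\lim_{\xi\to0}H(\xi)/\xi$ exists in $(0,\infty)$. If $\gamma\ne0$, then moreover:
\begin{enumerate}
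\item[(i)] $H$ and $\log(H/\xi)$ are of class $\A$ near zero.
\item[(ii)] $E:=H-Y/\alpha-q+1$, $1/H$ and $Y/H$ are of class $\A$ near infinity, with limits $0$, $0$ and $\alpha$.
Further, $D\log H\in\A$, with limit $q$ at infinity.
\item[(iii)] If $\gamma>0$, then $\gamma H-1$ has exactly one zero $\xi_*$. This zero is simple, $\gamma\xi_*^q=1+\gamma$, and $\gamma D\log H(\xi_*)=\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma=0$, then $V=\xi/H$ solves the linear equation $V'=\xi^{q-1}V-1$. The only solution with the required growth is
$H=1/\int_1^\infty e^{-Y(t^q-1)/q}dt$, and it has the stated properties. Let now $\gamma\ne0$.
Where $\gamma H\ne1$, the graphs of solutions are orbits of the system
\begin{equation}\label{eq:sys1}
\dot H=Y-1-H,\qquad\dot Y=qY(\gamma-1/H).
\end{equation}
In the variables $y=Y/H$ and $z=1/H$ we have
\begin{equation}\label{eq:sys2}
\dot y=y(\alpha-y-(q-1)z),\qquad\dot z=z(1+z-y),\qquad\dot E=-(1+qz)E-q(q-1)z,
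\end{equation}
and the dot stands for $(\gamma-z)D$. We use the stable manifold theorem for planar saddles, cf.\ \cite[Chapter IX]{Har}.

\emph{Step 1 ($\gamma<0$).} The point $(y,z)=(\alpha,0)$ is a saddle with eigenvalues $-\alpha$ and $1-\alpha$. Its unstable manifold is a smooth
curve $y=\alpha-\alpha(q-1)z+O(z^2)$. The branch with $z>0$ defines a solution $H$ for large $\xi$, with $H\sim Y/\alpha$, $E=O(z)$ and $1+H>Y$.
Every solution with $H\sim Y/\alpha$ tends to the saddle in backward time, and so it lies on this branch.

\emph{Step 2 ($\gamma>0$).} The point $(H,Y)=(1/\gamma,1+1/\gamma)$ is a saddle of \eqref{eq:sys1}. Its eigenvalues are $\sigma$ and $-1-\sigma$,
with eigenvectors $(1,1+\sigma)$ and $(1,-\sigma)$. A solution of \eqref{eq:ODE} attains the value $1/\gamma$, and the equation forces this to happen at the saddle.
An increasing solution must therefore follow the unstable manifold. Conversely, this manifold defines a smooth solution near $\xi_*=(1+1/\gamma)^{1/q}$
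with $dH/dY=1/(1+\sigma)$ at $\xi_*$. This gives the values in (iii). Also, $\gamma H-1$ and $Y-1-H$ are both positive just to the right of $\xi_*$
and both negative just to the left.

To the right, $Y-1-H$ stays positive, because its $D$-derivative at a first zero would be $qY>0$. So $H$ increases, $H<Y$, and the solution exists on $[\xi_*,\infty)$.
It is unbounded, since otherwise $D\log H=(Y-1-H)/(\gamma H-1)$ would tend to infinity. Thus $z\to0$, and the linear equation for $E$ in \eqref{eq:sys2}
shows that $E\to0$. Hence $z=O(\xi^{-q})$, and the same equation gives $E=O(\xi^{-\delta})$.

\emph{Step 3 (continuation to zero).} In both cases we have a point where $1+H>Y$ and $\gamma H<1$. As $\xi$ decreases, these inequalities persist
by the argument of Step 2. So
$$
D\log H=\frac{1+H-Y}{1-\gamma H}
$$
is positive and bounded, and the solution extends to all smaller $\xi>0$. For small $\xi$ we have $D\log H\ge c$, whence $H=O(\xi^c)$ and
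$$
D\log(H/\xi)=\frac{(1+\gamma)H-Y}{1-\gamma H}=O(\xi^\delta).
$$
This proves the existence of $\kappa_{p,q}\in(0,\infty)$.

\emph{Step 4 (derivatives).} Near zero, the pair $X=(H,Y)$ solves an autonomous system $DX=\mathbf v(X)$, where $\mathbf v$ is smooth near the origin
and $\mathbf v(0)=0$. Near infinity, the same is true for $X=(E,z)$, by \eqref{eq:sys2} and $y=\alpha-\alpha z(E+q-1)$.
Hence $D^jX=O(|X|)$ for every $j$. Together with $D\log H=(1+z-y)/(z-\gamma)$, this gives (i) and (ii).
\end{proof}

\begin{thm}\label{thm:finite}
Let $0<p,q<\infty$. Then \eqref{eq:main} holds with $\kappa_{p,q}$ from Lemma \ref{lem:H} and with $\beta$ and $\Lambda$ from the table.
If $q<p$, then $b_j=-S_j(0)$ for the functions $S_j$ defined in Step 2 below, and $b_1>0$.
\end{thm}

\begin{proof}
If $q=p$, the proof of Lemma \ref{lem:H} gives $1/\kappa_{p,p}=p^{1/p}\Gamma(1+1/p)$. Since $\zeta(0)=-1/2$, the table gives $\beta=1/2$, and the claim follows from \eqref{eq:Dir}.

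Let $q\ne p$. We are going to construct continuous functions $G_k$ on $[0,\infty)$, smooth on $(0,\infty)$, with $G_k'>0$ and
\begin{equation}\label{eq:goal}
G_k(x)-G_{k-1}(x)-k^{\alpha-1}\frac{x^q}q=\log G_k'(x)+O(k^{-1-\delta})
\end{equation}
uniformly in $x>0$. Let $W_k=\sum_{i\le k}i^{\alpha-1}$ and
$$
W(t)=\frac{t^\alpha}\alpha+\frac{t^{\alpha-1}}2+\zeta_0,\qquad\text{where}\quad
\zeta_0=\begin{cases}\zeta(1-\alpha)<0,&\alpha<1,\\0,&\alpha>1.\end{cases}
$$
By the Euler--Maclaurin formula, $d_k=W_k-W(k)$ satisfies
\begin{equation}\label{eq:dk}
d_k=O(k^{\alpha-1-\delta}),\qquad d_k-d_{k-1}=O(k^{\alpha-3}).
\end{equation}
We fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and we put
$$L_\lambda U=\lambda U+(\gamma-1/H)DU.$$
All sums over $j$ run over the integers $1\le j<1/\alpha$. They are empty if $\gamma>0$.

\emph{Step 1 (the leading term).} Let
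$$
S_0=\frac Yq-\gamma H+\log\frac H\xi,\qquad\hat S_0=S_0-\frac Y{q\alpha}.
$$
By \eqref{eq:ODE} and Lemma \ref{lem:H},
\begin{equation}\label{eq:S0}
DS_0=H,\quad S_0(0)=\log\kappa_{p,q},\quad D\hat S_0=E+q-1\in\A,\quad(1+\gamma D)\hat S_0=\log\frac H\xi .
\end{equation}

\emph{Step 2 (the intermediate terms for $\gamma<0$).} Let
\begin{equation}\label{eq:M}
M(\xi)=\int_0^\xi\frac{H(t)}{1-\gamma H(t)}\,\frac{dt}t .
\end{equation}
This function increases from $0$ to $\infty$. For $\lambda>0$ and $\phi\in\A$, the equation $L_\lambda V=\phi$ is equivalent to $DV=(\lambda V-\phi)DM$, and it is solved by
\begin{equation}\label{eq:solve}
V(\xi)=\int_\xi^\infty\phi(t)\,e^{-\lambda(M(t)-M(\xi))}\,dM(t).
\end{equation}
As $\lambda V(\xi)$ is a mean of $\phi$ over $[\xi,\infty)$, the function $\lambda V-\phi$ is bounded, and it is $O(\xi^{-\delta})$ at infinity.
Since $DM\in\A$ and $DM(0)=0$, repeated differentiation of the equation shows that $V\in\A$.
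Also, $DV/H=(\lambda V-\phi)/(1-\gamma H)$ belongs to $\A$ and vanishes at infinity.

We have $L_{1-\alpha}Y=-qY/H$, and so $L_{1-\alpha}(\chi Y)\in\A$. Applying \eqref{eq:solve} to $\phi=-\zeta_0L_{1-\alpha}(\chi Y)/q$, we obtain a function
$S_1=\zeta_0\chi Y/q+V$ with $L_{1-\alpha}S_1=0$. The functions $\hat S_1=S_1-\zeta_0Y/q$ and $DS_1/H$ belong to $\A$, and the latter tends to $\alpha\zeta_0$ at infinity.
Since $S_1=S_1(0)e^{(1-\alpha)M}$ and $\zeta_0<0$, we get $S_1(0)<0$.

We continue by induction. For $1\le j\le1/\alpha$, let $P_j\in\A$ be the coefficient of $\varepsilon^j$ in
$$
\log\Bigl(1+\sum_{1\le i<j}\varepsilon^i\,\frac{DS_i}H\Bigr).
$$
For $2\le j<1/\alpha$, let $S_j=\hat S_j$ be given by \eqref{eq:solve} with $\lambda=1-j\alpha$ and $\phi=P_j$. As $P_1=0$, we have
\begin{equation}\label{eq:Sj}
L_{1-j\alpha}S_j=P_j\qquad\text{for all}\ 1\le j<1/\alpha.
\end{equation}
We put $P=P_{1/\alpha}$ if $1/\alpha\in\N$, and $P=0$ in all other cases, including $\gamma>0$. Among the functions $DS_i/H$, only the first has a non-zero limit at infinity.
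Therefore $P(\infty)=-\alpha|\alpha\zeta_0|^{1/\alpha}$ if $1/\alpha\in\N$. In other words,
\begin{equation}\label{eq:beta}
\beta=\alpha+P(\infty)\qquad\text{whenever}\ \gamma<0.
\end{equation}

\emph{Step 3 (the term of order one).} We define $U$ by $U(0)=0$ and
\begin{equation}\label{eq:U}
(\gamma-1/H)\,DU=\tfrac12\bigl(1+\gamma Y+\gamma D\log H\bigr)+P-\beta .
\end{equation}
If $\gamma>0$, then $\gamma-1/H$ has a simple zero at $\xi_*$. By Lemma \ref{lem:H}(iii), the right-hand side equals $1+(\gamma+\sigma)/2-\beta=0$ at this point.
So $U$ is smooth in all cases, and $DU/H\in\A$. The function $\hat U=U-Y/(2q)$ satisfies
$$
(\gamma-1/H)\,D\hat U=\tfrac12\bigl(1+Y/H+\gamma D\log H\bigr)+P-\beta.
$$
Hence $D\hat U\in\A$, and its limit at infinity is $c_*=(\alpha+P(\infty)-\beta)/\gamma$. By \eqref{eq:beta}, $c_*=0$ if $\gamma<0$.

\emph{Step 4 (the error).} For $t\ge1$ and $\xi=t^\gamma x$, let
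$$
G(t,x)=(1+\gamma)(t\log t-t)+\beta\log t+tS_0(\xi)+\sum_jt^{1-j\alpha}S_j(\xi)+U(\xi).
$$
Since $x^q=t^{1-\alpha}Y$, the function $\hat G=G-W(t)x^q/q$ is given by the same formula with $\hat S_0$, $\hat S_j$ and $\hat U$.
For any function $V$ we have $\partial_t[t^\lambda V(\xi)]=t^{\lambda-1}(\lambda+\gamma D)V(\xi)$. So \eqref{eq:S0} gives, uniformly in $x$,
\begin{align*}
\partial_t\hat G&=(1+\gamma)\log t+\log\frac H\xi+\sum_jt^{-j\alpha}(1-j\alpha+\gamma D)\hat S_j+\frac{\beta+\gamma D\hat U}t,\\
\partial_t^2\hat G&=\frac{1+\gamma D\log H}t+O(t^{-1-\delta}),\qquad\partial_t^3\hat G=O(t^{-2}).
\end{align*}
Here $\hat S_j$ may be replaced by $S_j$, because $(1-\alpha+\gamma D)Y=0$. On the other hand,
\begin{equation}\label{eq:Gx}
\partial_xG=t^{1+\gamma}\,\frac H\xi\Bigl(1+\sum_jt^{-j\alpha}\frac{DS_j}H+\frac1t\,\frac{DU}H\Bigr),
\end{equation}
and the quotients $DS_j/H$ and $DU/H$ are bounded. For large $t$ we therefore have $\partial_xG>0$ and
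$$
\log\partial_xG=(1+\gamma)\log t+\log\frac H\xi+\sum_jt^{-j\alpha}\Bigl(\frac{DS_j}H+P_j\Bigr)+\frac1t\Bigl(\frac{DU}H+P\Bigr)+O(t^{-1-\delta}).
$$
We compare this with $\partial_t\hat G-\frac12\partial_t^2\hat G$. The terms with $t^{-j\alpha}$ agree by \eqref{eq:Sj}, and those with $t^{-1}$ agree by \eqref{eq:U}.
By Taylor's formula,
\begin{equation}\label{eq:hatG}
\hat G(k,x)-\hat G(k-1,x)=\log\partial_xG(k,x)+O(k^{-1-\delta}).
\end{equation}

\emph{Step 5 (correction for large $x$).} With $\chi_k(x)=\chi(k^\gamma x)$, we put
\begin{align*}
G_k(x)&=G(k,x)+d_k\chi_k(x)\frac{x^q}q-c_*\chi(x)\log x\\
&=\hat G(k,x)+W_k\frac{x^q}q+d_k(\chi_k(x)-1)\frac{x^q}q-c_*\chi(x)\log x.
\end{align*}
By the second line, the left-hand sides of \eqref{eq:goal} and \eqref{eq:hatG} differ by
$$
\bigl[(d_k-d_{k-1})(\chi_k-1)+d_{k-1}(\chi_k-\chi_{k-1})\bigr]\frac{x^q}q.
$$
For large $k$ this vanishes if $\xi=k^\gamma x\ge3$. If $\xi\le3$, then $x^q\lesssim k^{1-\alpha}$ and $\chi_k-\chi_{k-1}=O(1/k)$, and the expression is $O(k^{-1-\delta})$ by \eqref{eq:dk}.

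Next we compare the right-hand sides. By \eqref{eq:Gx}, $x\,\partial_xG(k,x)\approx kH$. The term $d_k\chi_kx^q/q$ adds $O(k^{-\delta}Y)$ to this quantity, and only
for $\xi\ge1$, where $Y\approx H$. The term with $c_*$ adds $O(1)$, and only if $\gamma>0$ and $x\ge1$, where $H\gtrsim k^{\alpha-1}$ and $\alpha>1$.
Thus $G_k'=(1+O(k^{-1-\delta}))\,\partial_xG(k,\cdot)$, and \eqref{eq:goal} follows.

\emph{Step 6 (conclusion).} Let $f_k^\pm=f_k=e^{-G_k}$. By \eqref{eq:goal}, $-f_k'=e^{O(k^{-1-\delta})}w_kf_{k-1}$.
For fixed $k$ and $x\to\infty$, the functions $\hat S_0-(q-1)\log x$, $\hat S_j$ and $\hat U-c_*\log x$ have finite limits. Hence so has
$$
G_k(x)-W_k\frac{x^q}q-k(q-1)\log x.
$$
In particular $f_k(\infty)=0$, and integration gives condition (ii) of Lemma \ref{lem:comp}. Induction and l'Hospital's rule show that
$$
F_k(x)\sim\frac{x^{k(1-q)}e^{-W_kx^q/q}}{W_1\cdots W_k}\qquad\text{as}\ x\to\infty,
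$$
and so condition (iii) holds as well. We conclude that
$$
F_n(0)\sim Ce^{-G_n(0)}=Cn^{-\beta}\Bigl(\frac en\Bigr)^{(1+\gamma)n}\kappa_{p,q}^{-n}\exp\Bigl(-\sum_jS_j(0)n^{1-j\alpha}\Bigr).
$$
It remains to insert this into \eqref{eq:volF}.
\end{proof}

\begin{rem}
For $q=1$ we have $H=p\xi$ and $\kappa_{p,1}=p$. If also $p<1$, then $\sigma=\gamma$ and $\beta=1/p$. This agrees with the formula
$\vol(B^n_{p,1})=2^n/(W_1\cdots W_n)$ of \cite[Theorem 5]{DV}. For $1<q<p$, a comparison with \cite[Theorem A]{MP} gives $h^*=1/p-\log\kappa_{p,q}$.
\end{rem}

\begin{rem}\label{rem:inf}
For $p=\infty$ and $0<q<\infty$ we have $\vol(B^n_{\infty,q})^{1/n}\sim2(\log n)^{-1/q}$; the case $q=1$ is in \cite{KPS}.
Indeed, let $h_m=\sum_{k\le m}1/k$. The ball contains the cube $h_n^{-1/q}[-1,1]^n$, and each of its points satisfies $x_1^*\le1$ and $x_m^*\le h_m^{-1/q}$. Hence
$$
2^nh_n^{-n/q}\le\vol(B^n_{\infty,q})\le2^n\binom nmh_m^{-(n-m)/q},
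$$
and it suffices to take $m=\lceil n/\log n\rceil$.
\end{rem}

\subsection{Ratio of volumes}

The last theorem shows that every increase of the second index enlarges the volume by an exponential factor.
The set used in its proof is a version, with long blocks, of the one in \cite[Theorem 9]{DV}.

\begin{thm}\label{thm:ratio}
Let $0<p<\infty$ and $0<q<r\le\infty$. Then
$$
\lim_{n\to\infty}\biggl(\frac{\vol(B^n_{p,r})}{\vol(B^n_{p,q})}\biggr)^{1/n}=\frac{\kappa_{p,q}}{\kappa_{p,r}}>1.
$$
In particular, $R_{p,n}$ grows exponentially for every $0<p<\infty$, and
$$
R_{p,n}\sim C_p\,n^{\frac56+\frac1{6p}}\exp\Bigl(-3\omega\Bigl(\frac{p+1}{2p^2}\Bigr)^{1/3}n^{1/3}\Bigr)
\biggl(\frac{(1+1/p)^{1+1/p}}{\Gamma(1+1/p)}\biggr)^n .
$$
\end{thm}

\begin{proof}
In view of Theorems \ref{thm:weak} and \ref{thm:finite}, we only need to show that $\kappa_{p,r}<\kappa_{p,q}$.

\emph{Step 1 (the profile).} Let $H$, $S_0$ and $M$ belong to the pair $(p,q)$, with the same definitions if $\gamma=0$, and put $\xi_*=\infty$ if $\gamma\le0$.
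The function $M$ from \eqref{eq:M} maps $[0,\xi_*)$ increasingly onto $[0,\infty)$. For $0<t\le1$ we define $\xi(t)$ by $M(\xi(t))=-\log t$, and we put $u(t)=t^{-\gamma}\xi(t)$.
We regard $H$, $Y$ and $S_0$ as functions of $t$. From $t\xi'=(\gamma-1/H)\xi$ we get
$$
-u'=t^{-1-\gamma}\frac\xi H,\qquad(tH)'=Y-1,\qquad(tS_0)'=\frac Yq-1+\log\frac H\xi .
$$
As $t\to0$, the function $Y$ is bounded if $\gamma>0$, of order $\log(1/t)$ if $\gamma=0$, and of order $t^{\alpha-1}$ if $\gamma<0$.
So $tY$, $tH$ and $tS_0$ tend to zero. At $t=1$ we have $H=0$ and $S_0=\log\kappa_{p,q}$. Integration over $(0,1)$ gives
\begin{equation}\label{eq:u}
\int_0^1Y\,dt=1,\qquad\int_0^1\log(-u')\,dt=\frac1p-\log\kappa_{p,q}.
\end{equation}
Since $Y$ decreases strictly, $(t^{1/p}u)^q=tY<\int_0^tY\le1$. Together with $tY\to0$, this shows that $\sup_tt^{1/p}u(t)<1$.
By \eqref{eq:u}, $t^{1/p}u$ has norm one in $L_q((0,1),dt/t)$. Hence its norm $\vartheta$ in $L_r((0,1),dt/t)$ is strictly less than one.

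\emph{Step 2 (a subset of the ball).} Fix $m\ge2$, and let $n=(m-1)\ell$ with $\ell\to\infty$. Let $\mathcal B$ be the set of those $x\in\R^n$ which have,
for each $i=1,\dots,m-1$, exactly $\ell$ coordinates with modulus in $\bigl(u(\frac{i+1}m),u(\frac im)\bigr]$. Denote the length of this interval by $\Delta_i$.
Every $x\in\mathcal B$ satisfies $x_k^*\le\bar u(k/(m\ell))$, where $\bar u(t)=u(\lceil mt\rceil/m)\le u(t)$ is a step function.
Passing from Riemann sums to the integral if $r<\infty$, and directly if $r=\infty$, we obtain
$$
\mathcal B\subset(\vartheta+o(1))\,(m\ell)^{1/p}B^n_{p,r}.
$$
Moreover, $\vol(\mathcal B)=2^nn!\,(\ell!)^{1-m}\prod_i\Delta_i^\ell$. By Stirling's formula and Jensen's inequality,
$$
\lim_{\ell\to\infty}\vol(\mathcal B)^{1/n}=2(m-1)\prod_{i=1}^{m-1}\Delta_i^{1/(m-1)}\ge2\,\frac{m-1}m\exp\Bigl(\frac m{m-1}\int_{1/m}^1\log(-u')\,dt\Bigr).
$$
We compare the volumes, let $\ell\to\infty$ and then $m\to\infty$. By \eqref{eq:u},
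$$
\frac{2e^{1/p}}{\kappa_{p,r}}=\lim_{n\to\infty}n^{1/p}\vol(B^n_{p,r})^{1/n}\ge\frac1\vartheta\cdot\frac{2e^{1/p}}{\kappa_{p,q}}.
$$
Thus $\kappa_{p,r}\le\vartheta\kappa_{p,q}<\kappa_{p,q}$.
\end{proof}

\begin{rem}
The function $u$ satisfies $(-1/u')'=t^{\alpha-1}u^{q-1}$. This is the Euler--Lagrange equation of the entropy problem proposed in \cite{KPS}
and solved for $1<q<p$ in \cite{MP}. Equation \eqref{eq:ODE} is its reduction by the scaling symmetry.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CFU} C. Chester, B. Friedman, and F. Ursell, \emph{An extension of the method of steepest descents},
Proc. Cambridge Philos. Soc. 53 (1957), 599--611.

\bibitem{DV} A. Dole\v{z}alov\'a and J. Vyb\'iral, \emph{On the volume of unit balls of finite-dimensional Lorentz spaces},
J. Approx. Theory 255 (2020), 105407; arXiv:1906.04997.

\bibitem{EFW} A. Elvey Price, W. Fang, and M. Wallner, \emph{Compacted binary trees admit a stretched exponential},
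J. Combin. Theory Ser. A 177 (2021), 105306; arXiv:1908.11181.

\bibitem{FS} P. L. Ferrari and H. Spohn, \emph{Constrained Brownian motion: fluctuations away from circular and parabolic barriers},
Ann. Probab. 33 (2005), 1302--1325.

\bibitem{Gro} P. Groeneboom, \emph{Brownian motion with a parabolic drift and Airy functions},
Probab. Theory Related Fields 81 (1989), 79--109.

\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Hunt} R. A. Hunt, \emph{On $L(p,q)$ spaces}, Enseign. Math. (2) 12 (1966), 249--276.

\bibitem{KPS} Z. Kabluchko, J. Prochno, and M. Sonnleitner, \emph{A probabilistic approach to Lorentz balls $\ell^n_{q,1}$},
J. Funct. Anal. 288 (2025), 110682; arXiv:2303.04728.

\bibitem{Lor} G. G. Lorentz, \emph{Some new functional spaces}, Ann. of Math. (2) 51 (1950), 37--55.

\bibitem{MP} S. Matzberger and J. Prochno, \emph{Large deviations and the asymptotic geometry of Lorentz balls},
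preprint (2026), arXiv:2611.20761.

\bibitem{Sch} C. Sch\"utt, \emph{On the volume of unit balls in Banach spaces}, Compositio Math. 47 (1982), 393--407.

\end{thebibliography}

\end{document}
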